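\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\Pr}{\operatorname{\mathbb{P}}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Linear Regression under Missing Coordinates:\\
All Regimes from One Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diakonikolas, Diakonikolas, Kane, Lee, and Pittas determined the optimal error of
Gaussian linear regression when an adversary may erase an $\eta$-fraction of the
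entries of each coordinate. Their lower bound has four regimes, each with its own
coupling. We give a short proof that covers all four at once. We rotate the regressor
continuously and split the score of the resulting family into one term per coordinate.
Cauchy--Schwarz bounds each term, and Kantorovich duality turns these bounds into a
coupling. The proof also lowers the threshold of the medium-$\eta$ regime from
$(2+c)/d$ to $(1+c)/d$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Real datasets often lose individual entries, and which entries are lost may depend on
their values. A mild loss in every coordinate can then leave no sample intact. We
consider the worst-case form of this problem for linear regression.

\begin{definition}[Linear regression]\label{def:linear}
For $\beta\in\R^d$ and $\sigma\ge0$, let $P_{\beta,\sigma}$ be the law of $(X,y)$, where
$X\sim\cN(0,I_d)$ and $y=\beta^\top X+\xi$ for an independent $\xi\sim\cN(0,\sigma^2)$.
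\end{definition}

\begin{definition}[Coordinate-wise erasures]\label{def:erasure}
Arrange $n$ independent samples from $P_{\beta,\sigma}$ as the rows of an
$n\times(d+1)$ table. Having seen the table, an adversary erases at most $\eta n$ entries
of each column. The algorithm receives what is left.
\end{definition}

Liu, Park, Rekatsinas, and Tzamos \cite{LPRT21} studied mean estimation against such
adversaries. For regression, Diakonikolas, Diakonikolas, Kane, Lee, and Pittas
\cite{DDK26} found the optimal error up to constant factors in almost all parameter
ranges. Their main theorem is the lower bound, and theirs is the only earlier proof of it
that we know. It develops a hybrid argument for shifted Gaussians, then a coupling of
Gaussian vectors with prescribed sums, and then a separate construction for each of four
regimes. This suggests a question:
\begin{center}
\emph{Can a single calculation account for the lower bound in every regime?}
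\end{center}
We show that it can. Further related work is discussed in Appendix~\ref{app:related}.

\subsection{Our Results}\label{sec:results}

\begin{theorem}[Lower bound on estimation error]\label{thm:main}
Let $d\ge2$, $n\ge1$, $\eta\in[0,1]$, $\sigma,b\ge0$ and $c\in(0,1]$, and put
$s=\sqrt{b^2+\sigma^2}$. Let $R$ be either of the following:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $R=\min\bigl(b,\ \eta\sqrt d\,s,\ \eta d\sigma\bigr)$;
\item $R=c\,\min\bigl(b,\ \eta\sqrt d\,s\bigr)$, provided that $\eta\ge(1+c)/d$.
\end{enumerate}
For every algorithm, even one that knows $\eta,\sigma,b$, there are a regressor $\beta$
with $\|\beta\|=b$ and an adversary as in Definition~\ref{def:erasure}, which erases no
labels, such that the output $\hat\beta$ satisfies
\[
\|\hat\beta-\beta\|\ge R/100
\qquad\text{with probability at least}\qquad
\tfrac12-\tfrac d2\,e^{-c^2\eta n/32}.
\]
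\end{theorem}

The main theorem of \cite{DDK26} (Theorem 1.5; we use the arXiv numbering) asserts the
four bounds in Table~\ref{tab:regimes}, each with probability at least
$\frac12-\frac{d+1}2e^{-\Omega(c^2\eta n)}$. The last column derives them from
Theorem~\ref{thm:main}.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Part & Regime & Bound of \cite{DDK26} & Derivation from Theorem~\ref{thm:main}\\
\midrule
(a) & $b\le\sigma$ & $\Omega(\min(b,\eta\sqrt d\,\sigma))$
    & (i), using $s\ge\sigma$ and $d\ge\sqrt d$\\[3pt]
(b) & $\frac7{\sqrt d}\le\eta\le1$ & $\Omega(b)$
    & (ii) with $c=1$, where $R=b$\\[3pt]
(c) & $\frac{2+c}d\le\eta\le\frac7{\sqrt d}$ & $\Omega(c\eta\sqrt d\,b)$
    & (ii), using $s\ge b\ge\eta\sqrt d\,b/7$\\[3pt]
(d) & $\eta\le\frac1d$ & $\Omega(\min(\eta d\sigma,\eta\sqrt d\,b))$
    & (i), using $s\ge b\ge\eta\sqrt d\,b$\\
\bottomrule
\end{tabular}
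\caption{The four regimes as special cases of Theorem~\ref{thm:main}.}
\label{tab:regimes}
\end{table}

\paragraph{Tightness} The three terms in (i) are the errors of the three estimators in
\cite[Fact 1.4]{DDK26}. The term $\eta d\sigma$ disappears once $\eta$ exceeds $1/d$,
and this threshold is exact when labels are kept (Appendix~\ref{app:remarks}).

\paragraph{The Assumption $d\ge2$} The statement in \cite{DDK26} formally allows $d=1$.
In that case parts (b) and (c) are vacuous, and parts (a) and (d) fail because an
algorithm that knows $b$ only has to find a sign (Appendix~\ref{app:remarks}). So
nothing is lost by this assumption.

\subsection{Overview of Techniques}\label{sec:overview}

As in \cite{LPRT21,DDK26}, it is enough to couple two regression models so that each
coordinate rarely differs. We do not build this coupling by hand. By duality, it exists
if no test function $f$ separates the two models by much more than $\eta$ times the sum
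of its oscillations in the individual coordinates. Unlike a coupling, this condition can
be verified by differentiating along a path of models.

\paragraph{The identity} Scale so that $s=1$, and move $(\beta,\sigma)$ along the unit
sphere at unit speed. Up to an additive constant, the score of this family equals
$\sum_j r_jv_j$ for certain Gaussian variables $r_j,v_j$, and the $j$-th term is
uncorrelated with every function that ignores $X_j$. So the $j$-th term is charged only
to the oscillation of $f$ in coordinate $j$. If the entries of $\beta$ and of its
velocity are $O(1/\sqrt d)$, the charge over a path of length $T$ is
\[
O\Bigl(\frac T{\sqrt d}+\frac T{d\sigma}\Bigr).
\]
Keeping this below $\eta$ gives both nontrivial terms of (i).

\paragraph{Small noise} For (ii) we borrow the idea behind \cite[Lemma 3.1]{DDK26},
which is to give up one random coordinate and count it as noise. This costs $1/d$ per
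coordinate and removes the term $T/(d\sigma)$. The path is the same as for (i).

\subsection{Preliminaries}\label{sec:prelims}

We write $\1_d$ for the all-ones vector, $x_{-j}$ for $x$ without its $j$-th entry, and
a dot for the derivative in $t$. For a bounded $f:\R^m\to\R$, the oscillation in
coordinate $j$ is
\[
\delta_j(f)=\sup\{|f(z)-f(z')| : z_{-j}=z'_{-j}\}.
\]
An \emph{$a$-coupling} of two laws on $\R^d\times\R$ is a coupling $((X,y),(X',y'))$ in
which $y=y'$ almost surely and $\Pr[X_j\ne X'_j]\le a$ for every $j$. We use two
textbook facts.

\begin{fact}[Chernoff bound]\label{fact:chernoff}
If $\gamma\in(0,1)$ and $N$ is binomial with mean at most $(1-\gamma)m$, then
$\Pr[N\ge m]\le((1-\gamma)e^{\gamma})^m\le e^{-\gamma^2m/2}$.
\end{fact}

\begin{fact}[Kantorovich--Rubinstein duality {\cite[Theorem 1.14]{Vil03}}]\label{fact:KR}
Let $\rho$ be a bounded, lower semicontinuous metric on $\R^m$, and let $P,Q$ be Borel
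probability measures on $\R^m$. The infimum of $\E\rho(Z,Z')$ over couplings of $P$ and
$Q$ equals the supremum of $\E_Qf-\E_Pf$ over bounded measurable $f$ that are
$1$-Lipschitz for $\rho$.
\end{fact}

\section{Warm-up: Reduction to Test Functions}\label{sec:warmup}

Both lemmas in this section are known in essence, and we prove them in the form we need.

\paragraph{Hardness from Couplings} The first is the two-point argument of
\cite{LPRT21,DDK26}.

\begin{lemma}\label{lem:hardness}
Suppose that $P_{\beta,\sigma}$ and $P_{\beta',\sigma}$ have a $(1-\gamma)\eta$-coupling,
where $\gamma\in(0,1)$. Then for every algorithm, under one of the two models, an
adversary that erases no labels can force error at least $\|\beta-\beta'\|/2$ with
probability at least $\frac12-\frac d2e^{-\gamma^2\eta n/2}$.
\end{lemma}

\begin{proof}
Fill two tables with $n$ independent draws from the coupling. Let $\cE$ be the event that
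they differ in at most $\eta n$ entries of each column. By Fact~\ref{fact:chernoff},
$\Pr[\cE]\ge1-de^{-\gamma^2\eta n/2}$. On $\cE$ it is legal to erase the differing
entries, and doing so makes the tables identical. The output on this common table is at
distance at least $\|\beta-\beta'\|/2$ from $\beta$ or from $\beta'$. Hence, under one of
the models, such an error occurs with probability at least $\Pr[\cE]/2$. An adversary
that sees only its own table does at least as well by choosing, among the finitely many
legal ways to erase covariates, the one most likely to cause such an error.
\end{proof}

\paragraph{Couplings from Test Functions} The second is a form of the duality in
\cite[Proposition 4]{CCKR07} and \cite{AM21}.

\begin{lemma}\label{lem:duality}
Let $P,Q$ be probability measures on $\R^m$ and let $a\in[0,\infty)^m$. If
$\E_Qf-\E_Pf\le\sum_ja_j\delta_j(f)$ for all bounded measurable $f$, then $P$ and $Q$
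have a coupling with $\Pr[Z_j\ne Z'_j]\le a_j$ for every $j$.
\end{lemma}

\begin{proof}
Let $K\subseteq[0,\infty)^m$ be the set of $p$ such that some coupling has
$\Pr[Z_j\ne Z'_j]\le p_j$ for every $j$. This set is convex. It is closed because the
couplings form a weakly compact set and each $\{z_j\ne z'_j\}$ is open. If $a\notin K$,
then some $\lambda\in\R^m$ satisfies $\lambda^\top a<\inf_{p\in K}\lambda^\top p$. Since
$K$ is upward closed, $\lambda\ge0$, and after a small increase all $\lambda_j$ are
positive. The infimum is then the optimal transport cost for the lower semicontinuous
metric $\rho(z,z')=\sum_j\lambda_j\1\{z_j\ne z'_j\}$. Every $f$ that is $1$-Lipschitz for
$\rho$ has $\delta_j(f)\le\lambda_j$. By Fact~\ref{fact:KR}, the cost is therefore at
most $\lambda^\top a$, a contradiction.
\end{proof}

\section{Core Coupling via the Score}\label{sec:core}

In this section $(\beta(t),\sigma(t))\in\R^d\times[0,\infty)$, $0\le t\le T$, is a
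continuously differentiable path such that, for all $t$ and $j$,
\begin{equation}\label{eq:path}
\|\beta\|^2+\sigma^2=1,\qquad
\|\dot\beta\|^2+\dot\sigma^2\le1,\qquad
\beta_j^2+\dot\beta_j^2\le L^2 .
\end{equation}
We abbreviate $P_t=P_{\beta(t),\sigma(t)}$.

\begin{lemma}[Core coupling]\label{lem:core}
If $\sigma>0$ and $|\beta_j|\le M\sigma$ for all $t$ and $j$, then $P_0$ and $P_T$ have
an $LT(1+M)$-coupling.
\end{lemma}

\begin{proof}
Fix $t$, let $(X,y)\sim P_t$, and define
\[
g=\frac{y-\beta^\top X}{\sigma},\qquad
w=\dot\beta^\top X+\dot\sigma g,\qquad
r_j=X_j-\frac{\beta_j}{\sigma}\,g,\qquad
v_j=\dot\beta_j\,y-\beta_j\,w .
\]
The variables $X_1,\dots,X_d,g$ are independent standard Gaussians. From
$\|\beta\|^2+\sigma^2=1$ and its derivative $\dot\beta^\top\beta+\dot\sigma\sigma=0$ we
get
\[
\beta^\top r=y-g/\sigma,\qquad \dot\beta^\top r=w .
\]
The density of $P_t$ is $p_t=(2\pi)^{-(d+1)/2}\sigma^{-1}e^{-(\|X\|^2+g^2)/2}$, and
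$\dot g=-w/\sigma$ when $(X,y)$ is held fixed. This gives our identity:
\begin{equation}\label{eq:identity}
\partial_t\log p_t+\frac{\dot\sigma}{\sigma}
=\frac{g}{\sigma}\,w
=y\,\dot\beta^\top r-w\,\beta^\top r
=\sum_{j=1}^d r_jv_j .
\end{equation}
Let $f(X,y)$ be bounded and measurable. The Gaussians $P_t$ are uniformly nondegenerate,
so we may differentiate under the integral sign. Since the score $\partial_t\log p_t$ has
mean zero,
\begin{equation}\label{eq:derivative}
\frac{d}{dt}\E_{P_t}f=\Cov(f,\partial_t\log p_t)=\sum_{j=1}^d\Cov(f,r_jv_j).
\end{equation}

Fix $j$. We have $\E[r_jX_i]=0$ for $i\ne j$ and $\E[r_jy]=\beta_j-\beta_j=0$, so $r_j$
is independent of $(X_{-j},y)$. As a linear form in $(X,y)$, it has the nonzero
coefficient $1+\beta_j^2/\sigma^2$ on $X_j$. We can thus write $v_j=\alpha r_j+\ell$,
where $\alpha$ is a constant and $\ell$ is linear in $(X_{-j},y)$. It follows that
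$\E[r_jv_j\mid X_{-j},y]=\alpha\E r_j^2$ is constant, so $r_jv_j$ is uncorrelated with
$f_j:=\E[f\mid X_{-j},y]$. Since $f-f_j$ has mean zero and $|f-f_j|\le\delta_j(f)$,
\[
\Cov(f,r_jv_j)=\E[(f-f_j)\,r_jv_j]\le\delta_j(f)\sqrt{\E r_j^2\;\E v_j^2}.
\]
Here $\E r_j^2=1+\beta_j^2/\sigma^2\le(1+M)^2$. By \eqref{eq:path} we have $\E y^2=1$,
$\E[yw]=0$ and $\E w^2\le1$, so $\E v_j^2\le\dot\beta_j^2+\beta_j^2\le L^2$. Integrating
\eqref{eq:derivative} now yields
\[
\E_{P_T}f-\E_{P_0}f\le LT(1+M)\sum_{j=1}^d\delta_j(f).
\]
Apply Lemma~\ref{lem:duality} in $\R^{d+1}$, with $a_j=LT(1+M)$ for the covariates and
$a_{d+1}=0$ for the label.
\end{proof}

To see where \eqref{eq:identity} comes from, rotate $(X,g)$ together with
$(\beta,\sigma)$, which leaves $y$ unchanged. Then $v_j$ is the velocity of $X_j$, and
$r_j=-\partial_{x_j}\log p_t$ measures how fast the density responds to that motion.

\begin{lemma}[One coordinate as noise]\label{lem:hide}
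Let $d\ge2$ and $\sigma_k=(\sigma^2+\beta_k^2)^{1/2}$. If $\sigma_k>0$ and
$|\beta_j|\le M\sigma_k$ for all $t,j,k$, then $P_0$ and $P_T$ have a
$\bigl(\frac1d+LT(1+M)\bigr)$-coupling.
\end{lemma}

\begin{proof}
Under $P_t$, the pair $(X_{-k},y)$ has law $P_{\beta_{-k},\sigma_k}$. The path
$(\beta_{-k},\sigma_k)$ satisfies \eqref{eq:path}, because
$\dot\sigma_k^2\le\dot\sigma^2+\dot\beta_k^2$ by Cauchy--Schwarz. Choose $k$ uniformly
from $\{1,\dots,d\}$, couple $(X_{-k},y)$ with $(X'_{-k},y')$ by Lemma~\ref{lem:core},
and draw $X_k$ and $X'_k$ from their conditional laws. A given coordinate $j$ equals $k$
with probability $1/d$. Otherwise it differs with probability at most $LT(1+M)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We may assume $R>0$. By Lemma~\ref{lem:hardness} with $\gamma=c/4$, it suffices to find
two regressors of norm $b$, at distance at least $R/50$, whose models have a
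$(1-c/4)\eta$-coupling. Rescaling the labels rescales $b$, $\sigma$ and $R$ by the same
factor, so we may also assume $s=1$.

Let $u=\1_d/\sqrt d$. Let $u'$ be the unit vector proportional to $(1,-1,1,-1,\dots)$,
with the last entry replaced by $0$ if $d$ is odd. Then $u\perp u'$ and
$(u'_j)^2\le2/d$. Keep $\sigma$ fixed, and set
\[
\beta(t)=b\cos(t/b)\,u+b\sin(t/b)\,u',\qquad 0\le t\le T:=R/40 .
\]
This path has unit speed and $\|\beta(t)\|=b\le1$. Moreover,
\[
\beta_j^2+\dot\beta_j^2\le\beta_j^2/b^2+\dot\beta_j^2=u_j^2+(u'_j)^2\le3/d,
\]
so \eqref{eq:path} holds with $L=2/\sqrt d$. Since $T\le b/40$, the endpoints are at
distance $2b\sin(T/(2b))\ge0.8\,T=R/50$. It remains to couple $P_0$ and $P_T$.

\paragraph{Case (i)} Here $\sigma>0$, because $R>0$. Lemma~\ref{lem:core} with
$M=L/\sigma$ gives an $a$-coupling with
\[
a=\frac{2T}{\sqrt d}+\frac{4T}{d\sigma}\le\frac{\eta}{20}+\frac{\eta}{10}
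\le\Bigl(1-\frac c4\Bigr)\eta .
\]

\paragraph{Case (ii)} Every $\beta_j(t)$ lies within $LT\le b/(20\sqrt d)$ of
$b/\sqrt d$, so $0<\beta_j\le2\beta_k\le2\sigma_k$ for all $j,k$.
Lemma~\ref{lem:hide} with $M=2$ gives an $a$-coupling with
\[
a=\frac1d+\frac{6T}{\sqrt d}\le\frac{\eta}{1+c}+\frac{3c\eta}{20}
\le\Bigl(1-\frac c4\Bigr)\eta ,
\]
where we used $1/(1+c)\le1-c/2$ for $c\le1$. This proves the theorem.\qed

\appendix

\section{Omitted Details from Section~\ref{sec:intro}}

Nothing in this appendix is needed for the proof of Theorem~\ref{thm:main}.

\subsection{Discussion of Theorem~\ref{thm:main}}\label{app:remarks}

\paragraph{The Exact Threshold} Suppose that $\sigma=0$, $\eta<1/d$, and no label is
erased. For $n\ge d/(1-\eta d)$, at least $d$ samples remain complete. Almost surely any
$d$ covariate vectors are linearly independent, so $\beta$ is recovered exactly. Thus
(ii) cannot extend below $1/d$.

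If labels may be erased, the same count gives exact recovery for $\eta<1/(d+1)$, and
this threshold is also sharp. In Lemma~\ref{lem:hide}, choose $k$ uniformly from all
$d+1$ columns, and take $X=X'$ when $k$ is the label. Each column then differs with
probability at most $\frac1{d+1}+LT(1+M)$. The rest of the proof is unchanged, apart from
a union bound over $d+1$ columns. It gives (ii) for $\eta\ge(1+c)/(d+1)$, with
probability at least $\frac12-\frac{d+1}2e^{-c^2\eta n/32}$.

\paragraph{The Constant for Large $\eta$} For part (b), \cite[Theorem D.1]{DDK26} states
the explicit error $b/\sqrt2$. Lemma~\ref{lem:hide} recovers this too. The path
$\beta(t)=\cos(t)\,\1_d/\sqrt d$, $\sigma(t)=\sin t$, $0\le t\le\pi$, joins two opposite
noiseless models and has $L=1/\sqrt d$ and $M=1$. If $7/\sqrt d\le\eta\le1$, then
$\frac1d+\frac{2\pi}{\sqrt d}\le0.92\,\eta$. Multiply both labels by $b$ and add the same
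$\cN(0,\sigma^2)$ noise to them. Lemma~\ref{lem:hardness} then gives error at least $b$
with probability at least $\frac12-\frac d2e^{-\eta n/400}$.

\paragraph{Dimension One} Take $d=1$, $b=\sigma=1$ and $\eta=0.01$, so that
$\beta=\pm1$. The sign of $Xy$ equals $\beta$ with probability $3/4$, and at most $2\%$
of the samples are damaged. A majority vote over the complete samples returns $\beta$
exactly, with probability tending to $1$. Hence parts (a) and (d) do not hold for $d=1$.

\subsection{Related Work}\label{app:related}

\paragraph{Comparison with \cite{DDK26}} The theorem is theirs, apart from the extended
parameter range. We keep their two-point reduction and their idea of counting one
coordinate as noise. Lemma~\ref{lem:core} replaces their hybrid argument, their couplings
of conditioned Gaussians and of block sums, and the case analysis for small $\eta$. It
bounds each coordinate separately, so no permutation symmetry or parity assumption on $d$
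is needed. In exchange, their couplings are explicit, whereas ours comes from duality.

\paragraph{Duality and Interpolation} Comparing measures through the coordinate
oscillations of test functions goes back to Dobrushin \cite{Dob70}. The passage from such
estimates to couplings appears in \cite{CCKR07,AM21}. Splitting a difference of
distributions into pieces, each invisible once one coordinate is dropped, is the basis of
the description of the Hamming--Wasserstein distance in \cite{DMTL21}. Differentiating a
Gaussian expectation along a path of covariances is the method of Plackett \cite{Pla54}
and Slepian \cite{Sle62}. Our contribution is the decomposition \eqref{eq:identity} and
its use for this problem.

\paragraph{Other Missingness Models} Recent work \cite{VPHK26,CKK26} studies regression
under realizable contamination, where only a fraction of the samples is masked in a
data-dependent way. That adversary is weaker than the one considered here, and those
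lower bounds concern sample complexity.

\end{document}
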